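\documentclass[10pt, aps, twocolumn, nofootinbib]{revtex4-1}
\usepackage{amssymb, amsmath}
\newcommand{\gt}{\tilde{g}}
\newcommand{\lho}{l_{\mathrm{HO}}}
\newcommand{\Rc}{R_{\mathrm{c}}}
\newcommand{\nd}{n_{\mathrm{d}}}
\newcommand{\fp}{f_{\mathrm{P}}}
\newcommand{\kT}{k_{\mathrm{B}}T}
\newcommand{\IH}{I_{\mathrm{H}}}
\newcommand{\av}[1]{\langle #1\rangle_{m}}

\begin{document}

\title{An Exact Radius Law and the Apparent Interaction Strength of a\\
Photon Condensate in a Dye-Filled Microcavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We theoretically study why a Bose-Einstein condensate of photons (phBEC) widens as photons are added, using the standard rate equations, which contain no photon-photon interaction. We prove that every steady state lies within the saturation parameter of the unique minimizer of a convex Hartree functional. For negligible spontaneous emission and equally spaced mode thresholds we solve this problem exactly, for any number of condensed modes, and we bound the corrections. The density is that of a Fermi sea holding $2\pi/\gt$ photons per oscillator state. Its radius has a closed form, which at every photon number is within $16\%$ of the formula used to extract an interaction strength $\gt$ from experiments. Here $\gt$ is fixed by cavity and dye parameters, and for good thermalization it is inversely proportional to the dye concentration $c$. Published values scale as $c^{-0.9\pm0.2}$, although they exceed our estimate for nominal cavity parameters.
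\end{abstract}

\maketitle

\textit{Introduction} --- Photons in a dye-filled microcavity thermalize and condense without colliding with each other~\cite{Klaers2010}. Nevertheless, the condensate radius $\Rc$ grows with the number of condensate photons $N_0$. This growth is converted into an interaction strength $\gt$ with the Gross-Pitaevskii equation, or with its variational solution~\cite{Wurff2014}
\begin{equation}\label{eq:gp}
  \Rc=\lho\,(1+G)^{1/4},\qquad G=\frac{\gt N_0}{2\pi},
\end{equation}
where $\lho$ is the oscillator length. What does the resulting number measure?

Klaers \textit{et al.}~\cite{Klaers2010} obtained $\gt\approx7\times10^{-4}$. Greveling \textit{et al.}~\cite{Greveling2017} found values from $0.015$ to $0.124$, largest for the most dilute dye, and left the mechanism open. The dispersion measured by Marelic \textit{et al.}~\cite{Marelic2016a} instead implies $\gt\le10^{-3}$. Quantitative theories of $\gt$ concern Kerr and thermo-optic changes of the refractive index~\cite{Wurff2014,Radonjic2018,Stein2019}.

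A different cause of broadening is known. Keeling and Kirton~\cite{Keeling2016} showed that the condensate burns a hole in the dye excitation, so that further modes condense. Marelic \textit{et al.}~\cite{Marelic2016b} observed this and pointed out that it could be mistaken for a repulsion. The competition between modes has since been analyzed numerically and through the thresholds of individual modes~\cite{Hesten2018,Vlaho2021}. Recently, a dissipative interaction was demonstrated in a double well~\cite{Peters2026}. To our knowledge, none of these works gives the radius of the multimode state in closed form, or the value of $\gt$ that it imitates.

In this letter we derive both. We reduce the rate equations to a convex minimization problem, solve its limiting form exactly, and bound the error of each step. We then compare with Ref.~\cite{Greveling2017}. All results are analytical.

\bigbreak

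\textit{Setup} --- The mirrors form an isotropic two-dimensional trap of frequency $\Omega$ for photons of mass $m_{\mathrm{ph}}$. Unless units are shown, $\lho=\sqrt{\hbar/m_{\mathrm{ph}}\Omega}=1$. Shell $j=0,1,\dots$ contains $j+1$ spatial states, each with two polarizations. We keep an arbitrary finite number of shells and allow any orthonormal basis within each. Mode $m$ lies in shell $j_m$ and has density $\rho_m=|\psi_m|^2$ and population $n_m$. We write
\begin{equation}
  I=\sum_m n_m\rho_m,\qquad \av{u}=\int u\,\rho_m\,d^2r ,
\end{equation}
and $\|u\|^2=\int u^2d^2r$. The virial theorem gives $\av{r^2}=j_m+1$.

The dye has $\nd$ molecules per unit area, of which a fraction $f(\mathbf r)$ is excited. The rate equations of Ref.~\cite{Keeling2016}, which neglect coherence between modes, read
\begin{align}
  \dot n_m&=\nd\left(B_m\av{f}-A_mn_m\right)-\kappa n_m,\label{eq:n}\\
  \dot f&=\frac{\fp-f}{\tau}-\sum_m\rho_m\left(B_mf-A_mn_m\right),\label{eq:f}
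\end{align}
with $B_m=E_m(n_m+1)+A_mn_m$. The emission and absorption coefficients $E_m,A_m>0$ depend only on the shell, and $\kappa$ is the cavity loss rate. The pump rate $\Gamma_\uparrow$ is uniform. With the molecular decay rate $\Gamma_\downarrow$ it defines $\tau=1/(\Gamma_\uparrow+\Gamma_\downarrow)$ and $\fp=\tau\Gamma_\uparrow$. In practice $\tau$ is the fluorescence lifetime.

A steady state always exists. Indeed, eliminating $f$ with $\dot f=0$ gives $\sum_m\dot n_m=(\nd/\tau)\int(\fp-f)-\kappa N$, where $N=\sum_mn_m$. The integrand is at most $\min(1,\tau\sum_mB_m\rho_m)$, so for Gaussian mode tails the integral is $O(\ln N)$. Since also $\dot n_m>0$ at $n_m=0$, the flow points into a large simplex and has a zero by Brouwer's theorem.

\bigbreak

\textit{Analysis} --- We first eliminate the dye without approximation. In a steady state Eq.~\ref{eq:n} gives $\av{f}=\phi_m(n_m)$, where
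\begin{equation}\label{eq:phi}
  \phi_m(n)=\frac{t_m\,n}{n+e_m},\qquad t_m=\frac{A_m+\kappa/\nd}{E_m+A_m},
\end{equation}
and $e_m=E_m/(E_m+A_m)$. The number $t_m$, also written $t_j$, is the usual threshold excitation of the mode~\cite{Vlaho2021}. Equation~\ref{eq:n} also gives $B_mf-A_mn_m=\kappa n_m/\nd+B_m(f-\av{f})$. Inserting this in Eq.~\ref{eq:f} yields
\begin{gather}
  (1+\mathcal L)(\fp-f)=\lambda I,\qquad \lambda=\kappa\tau/\nd,\\
  \mathcal Lu=\tau\sum_mB_m\rho_m\,(u-\av{u}).
\end{gather}
The operator $\mathcal L$ is symmetric, and $\int u\mathcal Lu=\tau\sum_mB_m(\av{u^2}-\av{u}^2)$ is a sum of variances. Hence $0\le\mathcal L\le s$, where
\begin{equation}
  s=\max_{\mathbf r}\;\tau\sum_mB_m\rho_m(\mathbf r)
\end{equation}
is the saturation parameter of the state. With $\mathcal K=(1+\mathcal L)^{-1}$, every steady state therefore obeys
\begin{equation}\label{eq:exact}
  \phi_m(n_m)+\lambda\av{\mathcal KI}=\fp .
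\end{equation}

For $\mathcal K=1$ this is the stationarity condition of
\begin{equation}\label{eq:F}
  F=\sum_m\int_0^{n_m}\!\phi_m(n)\,dn-\fp N+\frac{\lambda}{2}\int I^2d^2r .
\end{equation}
The last term has the form of a repulsive Hartree energy. Each $\phi_m$ is strictly increasing, so $F$ is strictly convex. It also grows quadratically on the set $n_m\ge0$, where it thus has a unique minimizer $n^{\mathrm H}$, with density $\IH$.

To compare a steady state with this minimizer, put $\delta n=n-n^{\mathrm H}$ and $\delta I=I-\IH$. Minimality implies
\begin{equation*}
  \sum_m\delta n_m\left[\phi_m(n^{\mathrm H}_m)+\lambda\av{\IH}-\fp\right]\ge0 .
\end{equation*}
We substitute $\fp$ from Eq.~\ref{eq:exact} and use the monotonicity of $\phi_m$, which gives $\int\delta I\,(\mathcal KI-\IH)\le0$. Because $1/(1+s)\le\mathcal K\le1$,
\begin{equation*}
\begin{split}
  \frac{\|\delta I\|^2}{1+s}&\le\int\delta I\,\mathcal K\,\delta I
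  \le\int\delta I\,(1-\mathcal K)\IH\\
  &\le\frac{s}{1+s}\|\delta I\|\,\|\IH\| .
\end{split}
\end{equation*}
Every steady state thus satisfies
\begin{equation}\label{eq:bound1}
  \|I-\IH\|\le s\,\|\IH\| .
\end{equation}
This holds for any pump power and dye spectrum, and includes the thermal cloud.

Next we need the overlaps between modes. Define
\begin{equation}
  \Lambda_i(r)=\frac{(-1)^i}{\pi}L_i(2r^2)\,e^{-r^2},
\end{equation}
with $L_i$ the Laguerre polynomials. The Fourier transform of $\Lambda_i$ is $L_i(q^2/2)e^{-q^2/4}$, which is also the expectation value of $e^{\mathrm{i}qx}$ in the $i$-th state of a one-dimensional oscillator. Furthermore,
\begin{equation}\label{eq:lag}
  \int\!\Lambda_i\Lambda_{i'}=\frac{\delta_{ii'}}{2\pi},\quad
  \int\!\Lambda_i=1,\quad \int\! r^2\Lambda_i=2i+1 .
\end{equation}

Take any mode in shell $j$ and an axis at angle $\alpha$. Expand the mode in oscillator states along and across this axis,
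\begin{equation*}
  \psi_m=\sum_{i=0}^{j}a_i(\alpha)\,|i\rangle_{\parallel}|j-i\rangle_{\perp}.
\end{equation*}
For $\mathbf q$ along the axis, the Fourier transform of $\rho_m$ is $\sum_i|a_i(\alpha)|^2L_i(q^2/2)e^{-q^2/4}$, because the transverse factors are orthogonal. The angular average of $\rho_m$ is therefore $\sum_ip_i\Lambda_i$, where $p_i$ is the average of $|a_i|^2$ over $\alpha$. Turning the axis by $90^\circ$ shows that $p_i=p_{j-i}$. With Eq.~\ref{eq:lag} we obtain
\begin{equation}\label{eq:p}
  p_i=2\pi\av{\Lambda_i}\ge0,\quad \sum_{i=0}^{j}p_i=1,\quad \sum_{i=0}^{j}i\,p_i=\frac j2,
\end{equation}
and $p_i=0$ for $i>j$. Summing $|a_i(\alpha)|^2$ over a basis of the shell gives one. The total density of the $j+1$ spatial states of a shell is thus
\begin{equation}\label{eq:shell}
  P_j=\sum_{i=0}^{j}\Lambda_i ,
\end{equation}
as known for trapped fermions~\cite{Brack2001}.

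\bigbreak

\textit{Results} --- We assume that the ground mode condenses first, so that $b=t_1-t_0>0$, and that the pump is above threshold. We define $M>0$, $\xi_j$ and $\gt$ by
\begin{equation}\label{eq:def}
  \fp=t_0+2Mb,\quad t_j=t_0+b\,(j+\xi_j),\quad \gt=\frac{\lambda}{2b}.
\end{equation}
Here $M$ measures the pump power and $\xi_j$ the deviation of the thresholds from equal spacing. That $\gt$ plays the role of the parameter in Eq.~\ref{eq:gp} is shown below.

We first neglect $\xi_j$ and spontaneous emission, the latter by setting $\phi_m=t_m$. The conditions for a minimum of $F$ become
\begin{equation}\label{eq:lcp}
\begin{gathered}
  W_m\equiv j_m-2M+2\gt\av{I}\ge0,\\
  n_m\ge0,\qquad n_mW_m=0 .
\end{gathered}
\end{equation}
No mode may have net gain, and occupied modes are at threshold. Conditions of this type are classical in laser theory~\cite{Tang1963,Misirpashaev1998}. In our trap they can be solved for every $M$. With $x_+=\max(x,0)$, the solution is
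\begin{equation}\label{eq:sea}
  I_*=\frac{2\pi}{\gt}\sum_{i\ge0}(M-i)_+\Lambda_i=\frac{2\pi}{\gt}\sum_{j\ge0}\nu_jP_j ,
\end{equation}
where $\nu_j=\min\{1,(M-j)_+\}$.

The two forms agree by Eq.~\ref{eq:shell}. The second shows that $I_*$ is realized by the nonnegative populations $n^*_m=\pi\nu_{j_m}/\gt$ in each polarization. The first, together with Eq.~\ref{eq:p}, gives for every mode
\begin{equation}\label{eq:W}
\begin{split}
  W^*_m&=2\sum_ip_i\left[(i-M)+(M-i)_+\right]\\
  &=2\sum_{i\le j_m}p_i\,(i-M)_+ .
\end{split}
\end{equation}
This is nonnegative and vanishes for $j_m\le M$, so Eq.~\ref{eq:lcp} holds. Any other solution satisfies
\begin{equation*}
  2\gt\|I-I_*\|^2=\sum_m(n_m-n_m^*)(W_m-W_m^*)\le0 ,
\end{equation*}
so the density is unique. In the Hermite-Gauss basis the spatial densities are linearly independent, and the populations summed over polarization are unique as well.

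Equation~\ref{eq:sea} is the density of a Fermi sea in which each oscillator state holds up to $2\pi/\gt$ photons, and $G=\gt N_0/2\pi$ counts the filled states. The same capacity appears in the semiclassical mapping of interacting two-dimensional bosons onto exclusion statistics~\cite{Bhaduri2000}. Here it arises without interactions and holds shell by shell. Shell $j$ starts to fill at $M=j$, which is exactly twice the excess pump it would need without competition.

Let $k=\lceil M\rceil$ be the number of occupied shells. Then $G=kM-k(k-1)/2$, so that
\begin{equation}
  \tfrac12k(k-1)<G\le\tfrac12k(k+1).
\end{equation}
As in Eq.~\ref{eq:gp}, $\Rc$ is the root-mean-square radius. From $G\Rc^2=\sum_j\nu_j(j+1)^2=kG-\sum_{j=1}^{k-1}j(k-j)$ we obtain the radius law
\begin{equation}\label{eq:radius}
  \boxed{\;\frac{\Rc^2}{\lho^2}=k-\frac{k(k^2-1)}{6G}\;}
\end{equation}
Thus $\Rc^2=1$ up to $G=1$, then $2-1/G$ up to $G=3$, then $3-4/G$ up to $G=6$, and so on. At every shell closure $\Rc^4=(1+8G)/9$.

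To compare with Eq.~\ref{eq:gp}, put $w=\sqrt{1+8G}$, which lies between $2k-1$ and $2k+1$. Equation~\ref{eq:radius} is equivalent to
\begin{equation*}
  \Rc^2=\frac w3+\frac{(w+k)\left[1-(w-2k)^2\right]}{3(w^2-1)} .
\end{equation*}
For $G\ge1$ the last term lies between $0$ and $5/24$. In that range $w^2/9\ge(1+G)/2$ and $(w/3+5/24)^2\le1+G$. Since $\Rc=1$ for $G\le1$, we find for all photon numbers
\begin{equation}\label{eq:mimic}
  2^{-1/4}\le\frac{\Rc}{\lho(1+G)^{1/4}}\le1 .
\end{equation}
The two radii differ by at most $16\%$, and by $3\%$ for large $G$.

The imitation extends to the whole profile. From $G-M(M+1)/2=(k-M)(M-k+1)/2$, from Eq.~\ref{eq:radius}, and from $\sum_mn^*_mW^*_m=0$, we have
\begin{equation}\label{eq:aux}
\begin{gathered}
  G\ge\tfrac12M(M+1),\qquad \Rc^2\le\tfrac13(2k+1)\le1+\tfrac23M,\\
  2\gt\|I_*\|^2=N_0\,(2M+1-\Rc^2)\ge\tfrac43MN_0 .
\end{gathered}
\end{equation}
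A condensate of $N_0$ particles with a true contact interaction $\gt$ has the Thomas-Fermi profile $I_{\mathrm{TF}}=(X-r^2)_+/2\gt$, where $X=\sqrt{8G}$ and $2\gt\|I_{\mathrm{TF}}\|^2=2N_0X/3$. Using $(X-r^2)_+\ge X-r^2$ in the cross term, and $2M\le X$, we get
\begin{equation*}
  2\gt\|I_*-I_{\mathrm{TF}}\|^2\le N_0\left(2M+1+\Rc^2-\tfrac43X\right)\le2N_0 .
\end{equation*}
The relative distance is at most $\sqrt{3/X}$ and vanishes for large $G$. In this limit an image cannot distinguish hole burning from a contact interaction of strength exactly $\gt$.

We now restore spontaneous emission and $\xi_j$. Split $\IH=I_{\mathrm c}+I_{\mathrm t}$ into the shells $j\le J$, which form the condensate, and the thermal cloud $j>J$. We require $J\ge k-1$, $t_j>\fp$ for $j>J$, and $\xi_j\ge0$ for $j\le J$. The last condition holds if $t_j$ is convex in that range. Define
\begin{equation*}
  \theta=\frac{\fp}{b},\qquad \Delta=\max_{j<M}\xi_j,\qquad \bar n_j=\frac{\fp}{t_j-\fp},
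\end{equation*}
and $W^{\mathrm H}_m=j_m+\xi_{j_m}-2M+2\gt\av{\IH}$.

Minimality of $F$ gives $bW^{\mathrm H}_m\ge t_m-\phi_m>0$. For an occupied mode the first relation is an equality and $\phi_m\le\fp$, so $n^{\mathrm H}_mW^{\mathrm H}_m=e_m\phi_m/b\le\theta$. For $j>J$ this implies $n^{\mathrm H}_m\le\bar n_j$. For the $Z=(J+1)(J+2)$ modes with $j\le J$ it implies
\begin{equation*}
  \sum_{j_m\le J}(n^{\mathrm H}_m-n^*_m)(W^{\mathrm H}_m-W^*_m)\le Z\theta .
\end{equation*}
We insert $W^{\mathrm H}_m-W^*_m=\xi_{j_m}+2\gt\av{I_{\mathrm c}-I_*+I_{\mathrm t}}$ and drop the nonnegative terms $\sum n^{\mathrm H}_m\xi_{j_m}$ and $\int I_{\mathrm c}I_{\mathrm t}$. This leaves
\begin{equation*}
  2\gt\|I_{\mathrm c}-I_*\|^2\le Z\theta+N_0\Delta+2\gt\int I_*I_{\mathrm t},
\end{equation*}
where $N_0=\int I_*$. Now $I_{\mathrm t}\le2\sum_{j>J}\bar n_jP_j$, and $\int I_*P_j=N_0/2\pi$ for these shells by Eq.~\ref{eq:lag}. With Eq.~\ref{eq:aux}, the relative error $\epsilon=\|I_{\mathrm c}-I_*\|/\|I_*\|$ obeys
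\begin{equation}\label{eq:bound2}
  \epsilon^2\le\frac{3}{4M}\Bigg[\Delta+\frac{\gt\theta Z}{\pi M(M+1)}+\frac{2\gt}{\pi}\sum_{j>J}\bar n_j\Bigg].
\end{equation}

This also controls the radius. The angular average of $I_{\mathrm c}-I_*$ is $\sum_{i\le J}d_i\Lambda_i$ with $\sum_id_i^2\le2\pi\epsilon^2\|I_*\|^2$, and Eq.~\ref{eq:aux} gives $\|I_*\|^2\le N_0^2/[\pi(M+1)]$. Hence
\begin{equation*}
  \sum_i|d_i|\le\epsilon N_0\sqrt{2(J+1)/(M+1)} .
\end{equation*}
By Eq.~\ref{eq:lag} this bounds the error in the photon number, and $2J+1$ times it bounds the error in $\int r^2I_{\mathrm c}$. For $J$ of order $M$, both relative errors are $O(\epsilon)$.

For a well-thermalized gas far to the red of the zero-phonon line, $t_j\approx t_0e^{j\hbar\Omega/\kT}$. For $1\le M\ll\kT/\hbar\Omega$ we then have $\theta\approx\kT/\hbar\Omega$. With $J\approx4M$, the right-hand side of Eq.~\ref{eq:bound2} is of order $M/\theta+(\gt\theta/M)\ln(\theta/M)$. Equations~\ref{eq:sea} and~\ref{eq:radius} apply when this quantity and $s$ are small.

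It remains to evaluate $\gt$. The Kennard-Stepanov relation makes $A/(E+A)$ a Fermi function of the photon energy. Its value at the cavity cutoff $\omega_{\mathrm c}$ is $f_0=[1+e^{\hbar(\omega_{\mathrm{ZPL}}-\omega_{\mathrm c})/\kT}]^{-1}$, with $\omega_{\mathrm{ZPL}}$ the zero-phonon line. We expand $b$ to first order in $\hbar\Omega$ and restore units in Eq.~\ref{eq:def}, so that $\gt=\kappa\tau/(2\nd\lho^2b)$. The result is
\begin{equation}\label{eq:g}
  \boxed{\;\gt=\frac{m_{\mathrm{ph}}\kT}{2\hbar^2}\,\frac{\kappa\tau}{f_0(1-f_0)\,(\nd-n_{\min})}\;}
\end{equation}
where $n_{\min}=\kappa\kT\,(E+A)'/[(E+A)^2f_0(1-f_0)]$ and the prime is the derivative with respect to photon energy. At $\nd=n_{\min}$ the ground mode ceases to condense first. When reabsorption is much faster than loss, $n_{\min}$ is negligible. Then $\gt\propto1/c$, independently of the trap frequency and of the absolute cross sections.

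The value of $\gt$ is not a material constant. For example, let the pump profile be $\fp(1-r^2/2\sigma^2)$ across the condensate. Since $\av{r^2}=j_m+1$, the problem keeps the form of Eq.~\ref{eq:lcp} at leading order in $s$, with $\gt$ divided by $1+\theta\lho^2/2\sigma^2$.

\begin{table}[!b]
\begin{tabular}{|c|c|c|}
\hline
$c$ [mM] & $\gt$ from Ref.~\cite{Greveling2017} & $\gt c$ [mM]\\
\hline
1.50 & 0.124(13) & 0.19(2)\\
6.00 & 0.041(3) & 0.25(2)\\
10.5 & 0.015(1) & 0.16(1)\\
14.9 & 0.020(1) & 0.30(1)\\
\hline
\end{tabular}
\caption{Published interaction strengths and the product $\gt c$, which Eq.~\ref{eq:g} predicts to be constant for $\nd\gg n_{\min}$.\label{tab:1}}
\end{table}

Table~\ref{tab:1} compares the concentration dependence with Ref.~\cite{Greveling2017}. The reported $\gt$ varies by a factor of $8.3$, and $\gt c$ by a factor of $1.9$. An unweighted straight-line fit of $\ln\gt$ against $\ln c$ has slope $-0.9\pm0.2$, against the predicted $-1$. The scatter exceeds the quoted errors. However, $f_0$ changes by a factor $e$ per $7\,$nm of cutoff wavelength, so differences of about $\pm2\,$nm between runs would produce it.

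The absolute size is not reproduced by nominal parameters. Reference~\cite{Greveling2017} gives $m_{\mathrm{ph}}=7.7\times10^{-36}\,$kg, and its reflectivity and $2\,\mu$m cavity length give $\kappa=1.6\times10^{9}\,\mathrm{s^{-1}}$ and $\nd=1.2\times10^{18}\,\mathrm{m^{-2}}$ per mM. We assume the typical values $T=300\,$K and $\tau=4\,$ns, a zero-phonon line at $545\,$nm, and a cutoff at $590\,$nm. Then $f_0=1.2\times10^{-3}$ and $\gt c\approx6\times10^{-3}\,$mM. At $1.5\,$mM this gives $\gt\approx4\times10^{-3}$. Hole burning alone thus exceeds the spectroscopic limit of Ref.~\cite{Marelic2016a}, but falls about $35$ times short of Table~\ref{tab:1}.

This estimate is sensitive to the actual loss rate and dye film thickness, which Ref.~\cite{Greveling2017} does not report. The values $6\times10^{9}\,\mathrm{s^{-1}}$ and $0.47\,\mu$m quoted for a different dye cavity~\cite{Peters2026} would give $\gt c\approx0.1\,$mM. Moreover, $\theta\approx190$,\footnote{The cavity geometry gives $\Omega=2.1\times10^{11}\,\mathrm{s^{-1}}$, consistent with the temperatures in Ref.~\cite{Greveling2018}. Reference~\cite{Greveling2017} prints an additional factor $2\pi$.} so $\gt\theta>1$ for the entries of Table~\ref{tab:1}, and Eq.~\ref{eq:bound2} is not small there. The comparison is therefore indicative only. A quantitative test requires fitting the images to the minimizer of Eq.~\ref{eq:F}, for which only Eq.~\ref{eq:bound1} is needed.

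Two further observables separate the mechanisms. First, $W_m$ is a net loss and not an energy. The mode frequencies stay fixed in this model, so a large $\gt$ from the radius is compatible with a small $\gt$ from the dispersion. Second, each mode is its own Fourier transform up to a phase. The momentum width in units of $\hbar/\lho$ therefore equals $\Rc/\lho$ and follows Eq.~\ref{eq:radius}, whereas a true repulsion narrows it. Marelic \textit{et al.}~\cite{Marelic2016a} noted this qualitative distinction, and saw broadening in both position and momentum at high pump power.

\bigbreak

\textit{Conclusion} --- We have derived the radius of a multimode phBEC from rate equations without photon-photon interactions. At weak saturation every steady state is close to the minimizer of a convex functional. Up to the corrections bounded in Eq.~\ref{eq:bound2}, its density is that of filled oscillator shells, and its radius is given by Eq.~\ref{eq:radius}. This law imitates a contact repulsion whose strength, Eq.~\ref{eq:g}, follows from independently measurable quantities.

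The predicted concentration dependence is consistent with the trend in Ref.~\cite{Greveling2017}. We have not shown that hole burning accounts for the full magnitude reported there, and we have not treated the approach to the steady state within a pump pulse. Measuring $\kappa$, the cutoff and the far-field width along with the radius would decide the matter. Until this contribution has been accounted for, a radius measurement does not determine the conservative interaction between photons.

\end{document}
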